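\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bfone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mean}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
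\newcommand{\BL}{\mathrm{BL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title[Non-local path-dependent HJB equations]
{A short proof of well-posedness for non-local path-dependent Hamilton--Jacobi--Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bandini and Keller showed that the value function of a controlled path-dependent piecewise deterministic process is the unique minimax solution of a non-local Hamilton--Jacobi--Bellman equation. We give an elementary, self-contained proof of their theorem, including the dynamic programming and comparison principles. Comparison follows by adding two instances of a single inequality along a pair of characteristics. The proof needs no theory of local path-dependent equations, no smooth substitute for the supremum norm, and no Bellman theory for discrete-time models.
\end{abstract}

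\maketitle

\noindent\textbf{Keywords:} Piecewise deterministic processes; path-dependent HJB equations; minimax solutions; comparison principle.

\smallskip

\noindent\textbf{AMS 2020:} 35F21, 45K05, 49L20, 93E20

\pagestyle{plain}
\tableofcontents

\section{Introduction}

A path-dependent piecewise deterministic process (PDP) follows a functional differential equation with drift $f$, jumps at rate $\lambda$, and lands according to a kernel $Q$. All three characteristics may depend on the whole past of the process and on a control. Minimizing an expected running cost $\ell$ plus a terminal cost $h$ leads to the non-local Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{E:intro}
\begin{split}
&\partial_t u(t,x)+\inf_{a\in A}\Bigl\{\ell(t,x,a)+f(t,x,a)\cdot\partial_x u(t,x)\\
&\qquad+\lambda(t,x,a)\int_{\R^d}[u(t,x\otimes_t e)-u(t,x)]\,Q(t,x,a,\dd e)\Bigr\}=0
\end{split}
\end{equation}
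with $u(T,\cdot)=h$. Here $x$ is a c\`adl\`ag path, and $x\otimes_t e$ is the path that follows $x$ before time $t$ and then jumps to $e$.

The main result of Bandini and Keller \cite{BK} is that this problem has exactly one minimax solution, that this solution is the value function, and that subsolutions lie below supersolutions. The data are only measurable in time, and they are Lipschitz in the path with respect to the supremum norm. We give a shorter proof, with the same policies and the same notion of solution. The precise statement is Theorem~\ref{T:main}. Along the way we also recover the dynamic programming principle of \cite{BK} and the fact that randomization does not lower the value.

\subsection{Related research}

For Markovian PDPs and their control, see \cite{Davis} and \cite{BR}. Minimax solutions are due to Subbotin \cite{Subbotin}, and their path-dependent theory was developed by Lukoyanov \cite{Lukoyanov}.

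The only proof of Theorem~\ref{T:main} known to us is the original one, which has three layers. First, dynamic programming is derived from the theory of Bertsekas and Shreve \cite{BS} through two auxiliary discrete-time models. Second, following Davis and Farid \cite{DF}, the non-local term is frozen, and existence, uniqueness, and comparison are reduced to statements about local equations. Third, these statements are proved in a separate paper \cite{BKlocal}. That paper follows the scheme of \cite{BayK} and uses Perron's method, viscosity solutions of a doubled equation, and Zhou's smooth substitute \cite{Zhou} for the squared supremum norm.

Another route to comparison for local equations uses a Lyapunov--Krasovskii functional, also built from Zhou's functional \cite{GLP}. Gomoyunov \cite{Gom1} recently extended it to time-measurable Hamiltonians that do not depend on $u$. For viscosity solutions of local equations with continuous Hamiltonians, including uniqueness in classes of Lipschitz functions, see \cite{Gom2} and the discussion there.

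\subsection{Our approach}

\textit{Comparison.} We work directly with \eqref{E:intro}. A subsolution and a supersolution provide characteristics $x$ and $\tilde x$ for every choice of the gradient variable $z$. We take $z$ close to $n(x(t)-\tilde x(t))$ with $n$ large. This is the extremal shift of Krasovskii and Subbotin \cite{KS}, and coupling two characteristics through $z$ is the classical way to compare minimax solutions \cite{Subbotin}.

With this choice we gain $\frac n2\abs{x(t)-\tilde x(t)}^2$ but lose a multiple of $n\sup_r\abs{x(r)-\tilde x(r)}^2$. At the final time, the gain need not control the loss. Zhou's functional is designed to remove this mismatch. We keep the mismatch and use the resulting inequality twice: at the final time and at a time where $\abs{x-\tilde x}$ is largest. On a short interval, the gain at the second time covers both losses, and the same computation absorbs the non-local term. This is the one step that we have not seen elsewhere.

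\begin{remark}
The argument uses that sub- and supersolutions are bounded and Lipschitz in the path. Both properties belong to the definition in \cite{BK}. We do not reprove the local results of \cite{BKlocal,GLP,Gom1}, which cover functions that are only semicontinuous.
\end{remark}

\textit{Existence and the value function.} Here we combine classical ideas. As in \cite{Davis,DF,BK}, we start from the operator $G$ that optimizes up to the first jump. It is a contraction on the whole time interval and preserves an explicit set of measurable Lipschitz functions. One application of Banach's theorem therefore gives a fixed point together with its regularity. A telescoping sum, as in discounted dynamic programming \cite{Blackwell}, identifies the fixed point with the value function. Since countably many open-loop controls suffice (a device familiar from \cite{Krylov}), measurable selection amounts to taking the first suitable item of a list. Finally, the characteristics required of a minimax solution are obtained from limits of controlled trajectories.

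\subsection{Organization of the rest of the paper}

Section~\ref{S:notation} fixes notation. Section~\ref{S:control} treats the control problem, and section~\ref{S:HJB} the HJB equation. Appendix~\ref{A:proofs} proves two routine measure-theoretic lemmas. Appendix~\ref{A:example} explains a measurability convention. Numbered references to \cite{BK} are to the version of October 19, 2025.

\section{Notation and preliminaries}\label{S:notation}

Fix $T>0$ and $d\in\N$, and let $\Omega:=D([0,T],\R^d)$. For $x$, $\tilde x\in\Omega$ and $e\in\R^d$, put
\begin{gather*}
\norm{x}_t:=\sup_{r\le t}\abs{x(r)},\qquad x\otimes_t e:=\bfone_{[0,t)}\,x+\bfone_{[t,T]}\,e,\\
\mathbf d((s,x),(t,\tilde x)):=\abs{t-s}+\norm{x(\cdot\wedge s)-\tilde x(\cdot\wedge t)}_T.
\end{gather*}
Continuity and semicontinuity on $[0,T]\times\Omega$ refer to the pseudo-metric $\mathbf d$. Measurability on $\Omega$ refers to the $\sigma$-field $\cF^0$ generated by the coordinates, and products carry product $\sigma$-fields. The map $(t,x,e)\mapsto x\otimes_t e$ is measurable because each of its coordinates is.

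Let $\BL$ be the set of bounded functions $u:[0,T]\times\Omega\to\R$ that are \emph{Lipschitz in $x$}, i.e., for some constant $K$,
\[
\abs{u(t,x)-u(t,\tilde x)}\le K\norm{x-\tilde x}_t\quad\text{for all $t$, $x$, $\tilde x$.}
\]
Lipschitz constants in the path variable at time $t$ always refer to $\norm{\cdot}_t$.

The action space $A$ is a non-empty Borel subset of a Polish space. Let $\cA$ be the set of Borel maps $\alpha:\R_+\to A$, two maps being identified if they agree a.e. It carries the $\sigma$-field generated by the functions $\alpha\mapsto\int_0^\infty\ee^{-t}\eta(t,\alpha(t))\,\dd t$ with $\eta$ bounded and Borel. This makes $\cA$ a Borel space \cite[Lemma~1]{Yushkevich}.

Fix a countable dense set $A_0\subset A$. Let $\cA_0\subset\cA$ be the countable set of $A_0$-valued step functions with finitely many breakpoints, all rational. We enumerate $A_0$ and $\cA_0$, so that we can speak of the first element with a given property. The next lemma is proved in appendix~\ref{A:proofs}.

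\begin{lemma}\label{L:controls}
\textup{(i)} Each $\alpha\in\cA$ is the limit, a.e.\ on $[0,T]$, of a sequence in $\cA_0$.

\textup{(ii)} Let $E$ be a measurable space. Let $g:E\times[0,T]\times A\to\R$ be measurable, with $g(p,\cdot,\cdot)$ bounded for each $p$. Then $(p,\alpha)\mapsto\int_0^T g(p,t,\alpha(t))\,\dd t$ is measurable.
\end{lemma}

\section{Optimal control of path-dependent PDPs}\label{S:control}

\subsection{The data}

We are given measurable maps
\[
(f,\lambda,\ell):[0,T]\times\Omega\times A\to\R^d\times\R_+\times\R_+,\qquad h:\Omega\to\R_+,
\]
and a stochastic kernel $Q$ on $\R^d$ given $[0,T]\times\Omega\times A$. We assume the following throughout.

\begin{assumption}\label{A:data}
There are constants $C_f\ge0$ and $L\ge1$ and a Borel null set $Z\subset[0,T]$ such that, for all $t$, $x$, $\tilde x$, and $a$:

(i) $\abs{f(t,x,a)}\le C_f(1+\norm{x}_t)$, and $\lambda$, $\ell$, $h$ are bounded by $L$.

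(ii) $\abs{h(x)-h(\tilde x)}\le L\norm{x-\tilde x}_T$.

(iii) Let $g$ be $f$, $\lambda$, $\ell$, or $\int\eta(e)\,Q(\cdot,\dd e)$ with $\eta:\R^d\to\R$ bounded and $1$-Lipschitz. Then
\[
\abs{g(t,x,a)-g(t,\tilde x,a)}\le L\norm{x-\tilde x}_t,
\]
and $g(t,x,\cdot)$ is continuous if $t\notin Z$.
\end{assumption}

Setting $(f,\lambda,\ell)=0$ and $Q=\delta_0$ for $t\in Z$ changes neither the control problem nor the minimax solutions. We therefore take $Z=\emptyset$.

\begin{remark}\label{R:setting}
This covers the setting of \cite{BK}.

(i) Assumptions~4.1 and 4.2 there imply Assumption~\ref{A:data}. For the Lipschitz condition on $Q$, apply Assumption~4.2~(iv) there to $\psi(t,x)=\eta(x(t))$. We do not need the further conditions of \cite{BK} that $A$ be $\sigma$-compact and that $Q(t,x,a,\{x(t)\})=0$.

(ii) Paths in \cite{BK} are defined on $\R_+$. All data and solutions are non-anticipating, so what happens after time $T$ plays no role.

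(iii) Measurability of $f$, $\lambda$, $\ell$, and $h$ in the above sense is implicit in \cite{BK}. It is used in Remark~4.6 and appendix~B.1 there. Without it the expected cost need not be defined (see appendix~\ref{A:example}).
\end{remark}

For $\psi\in\BL$, define
\[
\ell^\psi(t,x,a):=\ell(t,x,a)+\lambda(t,x,a)\int_{\R^d}\psi(t,x\otimes_t e)\,Q(t,x,a,\dd e).
\]
The integrand is bounded and Lipschitz in $e$, so the integral exists. If $\psi$ is measurable, then so is $\ell^\psi$.

\begin{lemma}\label{L:ell}
Let $\psi\in\BL$ with $\abs{\psi}\le B$, and let $\psi(t,\cdot)$ be $k$-Lipschitz at a given time $t$. Then $\abs{\ell^\psi}\le L(1+B)$, the function $\ell^\psi(t,x,\cdot)$ is continuous, and
\[
\abs{\ell^\psi(t,x,a)-\ell^\psi(t,\tilde x,a)}\le L\bigl(1+B+(1+L)k\bigr)\norm{x-\tilde x}_t.
\]
\end{lemma}

\begin{proof}
The function $e\mapsto\psi(t,x\otimes_t e)$ is bounded by $B$ and $k$-Lipschitz, so the first two claims follow from Assumption~\ref{A:data}. For the third, replace $x$ by $\tilde x$ successively in $\ell$, $\lambda$, $\psi$, and $Q$. The errors are at most $L$, $LB$, $Lk$, and $L^2k$ times $\norm{x-\tilde x}_t$.
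\end{proof}

\subsection{The flow and related notation}

For $(s,x)\in[0,T]\times\Omega$, let $\cX(s,x)$ consist of the paths $\xi\in\Omega$ that agree with $x$ on $[0,s]$ and are absolutely continuous on $[s,T]$ with $\abs{\xi'(t)}\le C_f(1+\norm{\xi}_t)$ a.e. Writing this bound in integrated form shows that $\cX(s,x)$ is closed under uniform limits. By Gronwall's inequality, every $\xi\in\cX(s,x)$ satisfies
\begin{equation}\label{E:speed}
\abs{\xi'}\le C_f\,\ee^{C_fT}(1+\norm{x}_s)\quad\text{a.e.\ on $(s,T)$.}
\end{equation}

Given $\alpha\in\cA$, Picard iteration yields a unique solution $\phi=\phi^{s,x,\alpha}\in\cX(s,x)$ of
\begin{equation}\label{E:flow}
\phi(t)=x(t\wedge s)+\int_s^{t\vee s}f(r,\phi,\alpha(r))\,\dd r,\quad t\in[0,T].
\end{equation}
For $\tilde\phi=\phi^{s,\tilde x,\tilde\alpha}$, Gronwall's inequality gives
\begin{equation}\label{E:stability}
\norm{\phi-\tilde\phi}_T\le\ee^{LT}\Bigl(\norm{x-\tilde x}_s+\int_s^T\abs{f(t,\phi,\alpha(t))-f(t,\phi,\tilde\alpha(t))}\,\dd t\Bigr).
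\end{equation}
The survival function is $\chi(t)=\chi^{s,x,\alpha}(t):=\exp\bigl(-\int_s^t\lambda(r,\phi,\alpha(r))\,\dd r\bigr)$, $t\in[s,T]$. It satisfies $\ee^{-LT}\le\chi\le1$ and
\begin{equation}\label{E:q}
\int_s^T\chi(t)\,\lambda(t,\phi,\alpha(t))\,\dd t=1-\chi(T)\le q:=1-\ee^{-LT}<1.
\end{equation}
We drop the superscripts of $\phi$ and $\chi$ when they are clear. The next lemma is also proved in appendix~\ref{A:proofs}.

\begin{lemma}\label{L:meas}
The maps $(s,x,\alpha)\mapsto\phi$ and $(s,x,\alpha,t)\mapsto\chi(t)$ are measurable. So is $(s,x,\alpha)\mapsto\int_s^T\chi(t)\,g(t,\phi,\alpha(t))\,\dd t$ for every bounded measurable $g$.
\end{lemma}

\subsection{The continuous-time optimal control problem}

We recall the problem from \cite[section~4.3]{BK}. A \emph{policy} is a sequence $\mathbf a=(\mathbf a_n)_{n\ge0}$ of universally measurable stochastic kernels on $\cA$. The kernel $\mathbf a_n$ is conditioned on the history $((T_j,E_j)_{j\le n},(\alpha_j)_{j<n})$ of jump times, post-jump locations, and earlier controls. Let $\mathbb A'$ be the set of all policies, and let $\mathbb A$ be the set of non-randomized ones, whose kernels are Dirac measures.

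Fix $(s,x)\in[0,T]\times\Omega$ and $\mathbf a\in\mathbb A'$. Start with $T_0:=s$, $E_0:=x(s)$, and $X^0:=x$. At stage $n$, draw $\alpha_n$ from $\mathbf a_n$, and put
\[
\phi_n:=\phi^{T_n,X^n,\alpha_n},\qquad\chi_n:=\chi^{T_n,X^n,\alpha_n},\qquad\cG_n:=\sigma(T_j,E_j,\alpha_j:j\le n).
\]
On $(T_n,T]\times\R^d$, the conditional law of $(T_{n+1},E_{n+1})$ given $\cG_n$ is
\begin{equation}\label{E:law}
\chi_n(t)\,\lambda(t,\phi_n,\alpha_n(t))\,Q(t,\phi_n,\alpha_n(t),\dd e)\,\dd t.
\end{equation}
If such a jump occurs, continue with $X^{n+1}:=\phi_n\otimes_{T_{n+1}}E_{n+1}$. With the remaining probability $\chi_n(T)$ there is no further jump. In that case put $N:=n$, set all later jump times to $\infty$, and send all later locations and controls to a cemetery state.

By Lemma~\ref{L:meas}, $X^n$ is a measurable function of the history and \eqref{E:law} is a measurable kernel. A sequence of universally measurable stochastic kernels on Borel spaces, each given the preceding coordinates, determines a unique probability measure with these conditional laws (the Ionescu Tulcea theorem, see \cite[Proposition~7.45]{BS}). Call it $\Prob$. By \eqref{E:q}, we have $\Prob(N\ge n)\le q^n$, so $N<\infty$ a.s.

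The controlled PDP is $X:=\phi_N$. For $n\le N$, it agrees with $\phi_n$ before time $T_{n+1}$. With $\bar\alpha:=\alpha_n$ on $(T_n,T_{n+1}]$, define
\begin{gather*}
J(s,x,\mathbf a):=\Mean\Bigl[\int_s^T\ell(t,X,\bar\alpha(t))\,\dd t+h(X)\Bigr],\\
V(s,x):=\inf_{\mathbf a\in\mathbb A}J(s,x,\mathbf a),\qquad V'(s,x):=\inf_{\mathbf a\in\mathbb A'}J(s,x,\mathbf a).
\end{gather*}

\subsection{The operator $G$ and the dynamic programming principle}

For measurable $\psi\in\BL$, put
\[
G_\alpha\psi(s,x):=\int_s^T\chi(t)\,\ell^\psi(t,\phi,\alpha(t))\,\dd t+\chi(T)\,h(\phi),\qquad G\psi:=\inf_{\alpha\in\cA}G_\alpha\psi.
\]

\begin{lemma}\label{L:countable}
We have $G\psi=\inf_{\alpha\in\cA_0}G_\alpha\psi$. In particular, $G\psi$ is measurable.
\end{lemma}

\begin{proof}
Let $\alpha_n\to\alpha$ a.e.\ on $[0,T]$. By \eqref{E:stability} and dominated convergence, $\phi^{s,x,\alpha_n}\to\phi^{s,x,\alpha}$ uniformly. The functions $\lambda$ and $\ell^\psi$ are bounded, continuous in $a$, and Lipschitz in $x$ uniformly in $a$. Hence $G_{\alpha_n}\psi(s,x)\to G_\alpha\psi(s,x)$, again by dominated convergence. Now apply Lemmas~\ref{L:controls}~(i) and \ref{L:meas}.
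\end{proof}

\begin{lemma}\label{L:fixed}
There is a measurable $\bar\psi\in\BL$ with $G\bar\psi=\bar\psi$.
\end{lemma}

\begin{proof}
By \eqref{E:q}, we have $\norm{G\psi_1-G\psi_2}_\infty\le q\norm{\psi_1-\psi_2}_\infty$. It remains to find a complete set that $G$ maps into itself.

Let $B:=L(1+T)\ee^{LT}$. If $0\le\psi\le B$, then $0\le G\psi\le L(1+T)+qB=B$. Suppose also that $\psi(t,\cdot)$ is $k(t)$-Lipschitz for every $t$, where $k$ is continuous. Use the same control from $(s,x)$ and from $(s,\tilde x)$. By \eqref{E:stability}, the flows differ by at most $\gamma:=\ee^{LT}\norm{x-\tilde x}_s$. The survival functions then differ by at most $LT\gamma$. Thus, by Lemma~\ref{L:ell},
\begin{align*}
&\abs{G\psi(s,x)-G\psi(s,\tilde x)}\\
&\quad\le LT\gamma\,\bigl(TL(1+B)+L\bigr)+L\gamma+\gamma\int_s^TL\bigl(1+B+(1+L)k(t)\bigr)\,\dd t\\
&\quad\le c\,\Bigl(1+\int_s^Tk(t)\,\dd t\Bigr)\norm{x-\tilde x}_s,
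\end{align*}
where $c$ depends only on $L$ and $T$. For $k(t):=c\,\ee^{c(T-t)}$, the last line equals $k(s)\norm{x-\tilde x}_s$.

With this $k$, let $\cK$ be the set of measurable $\psi$ such that $0\le\psi\le B$ and $\psi(t,\cdot)$ is $k(t)$-Lipschitz for every $t$. We have shown that $G\cK\subset\cK$. As $\cK$ contains $0$ and is complete for the supremum norm, Banach's fixed point theorem applies.
\end{proof}

\begin{theorem}\label{T:value}
$V=V'=\bar\psi$ on $[0,T]\times\Omega$.
\end{theorem}

\begin{proof}
Fix $(s,x)$ and $\mathbf a\in\mathbb A'$. On $\{N\ge n\}$, let
\[
U_n:=\bar\psi(T_n,X^n),\qquad c_n:=\int_{T_n}^{T_{n+1}\wedge T}\ell(t,\phi_n,\alpha_n(t))\,\dd t+\bfone_{\{N=n\}}\,h(\phi_n),
\]
and let both be zero elsewhere. Then $J(s,x,\mathbf a)=\sum_n\Mean[c_n]$. On $\{N\ge n\}$, we have $\Prob(T_{n+1}>t\mid\cG_n)=\chi_n(t)$ for $t\in[T_n,T]$. Fubini's theorem and \eqref{E:law} therefore give
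\[
\Mean[c_n+U_{n+1}\mid\cG_n]=\bfone_{\{N\ge n\}}\,G_{\alpha_n}\bar\psi(T_n,X^n).
\]
Subtract $U_n$, take expectations, and sum over $n$. Since $\abs{\Mean[U_n]}\le\norm{\bar\psi}_\infty\,q^n\to0$, we obtain
\begin{equation}\label{E:telescope}
J(s,x,\mathbf a)-\bar\psi(s,x)=\sum_{n=0}^\infty\Mean\bigl[\bfone_{\{N\ge n\}}\,(G_{\alpha_n}\bar\psi-\bar\psi)(T_n,X^n)\bigr].
\end{equation}
Every term is non-negative because $\bar\psi=G\bar\psi$. Hence $\bar\psi\le V'\le V$.

Given $\eps>0$, let $\alpha_n$ be the first $\alpha\in\cA_0$ with $(G_\alpha\bar\psi-\bar\psi)(T_n,X^n)<\eps$. It exists by Lemma~\ref{L:countable} and is a measurable function of the history. This defines a policy in $\mathbb A$ for which the sum in \eqref{E:telescope} is at most $\eps/(1-q)$. Hence $V\le\bar\psi$.
\end{proof}

Thus $V$ is measurable, belongs to $\BL$, and satisfies $V=GV$. In particular, $V(T,\cdot)=h$.

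\begin{cor}[Dynamic programming principle]\label{C:DPP}
Let $0\le s\le t\le T$ and $x\in\Omega$. For $\alpha\in\cA$, put
\[
S_\alpha:=\int_s^t\chi(r)\,\ell^V(r,\phi,\alpha(r))\,\dd r+\chi(t)\,V(t,\phi).
\]
Then
\begin{equation}\label{E:DPP}
V(s,x)\le S_\alpha\le G_\alpha V(s,x),
\end{equation}
and hence $V(s,x)=\inf_{\alpha\in\cA}S_\alpha$. Moreover, $V$ is continuous.
\end{cor}

\begin{proof}
If $\beta\in\cA$ agrees with $\alpha$ on $[s,t)$, then uniqueness for \eqref{E:flow} gives
\[
G_\beta V(s,x)=\int_s^t\chi(r)\,\ell^V(r,\phi,\alpha(r))\,\dd r+\chi(t)\,G_\beta V(t,\phi).
\]
The term $G_\beta V(t,\phi)$ depends on $\beta$ only through its restriction to $[t,T]$, which is arbitrary. So $S_\alpha$ is the infimum of $G_\beta V(s,x)$ over all such $\beta$, and \eqref{E:DPP} follows.

As $\ell^V$, $\lambda$, and $V$ are bounded, $\abs{S_\alpha-V(t,\phi)}$ is at most a constant times $t-s$. Together with \eqref{E:speed} and $V\in\BL$, this yields
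\[
\abs{V(s,x)-V(t,\tilde x)}\le C(1+\norm{x}_s)\,\mathbf d((s,x),(t,\tilde x))\quad\text{for all $\tilde x\in\Omega$,}
\]
where $C$ depends only on $C_f$, $L$, and $T$. Since $(s,x)\mapsto\norm{x}_s$ is locally bounded, $V$ is continuous.
\end{proof}

\section{Non-local path-dependent Hamilton--Jacobi--Bellman equations}\label{S:HJB}

For $u\in\BL$, define
\[
H^u(t,x,y,z):=\inf_{a\in A}\bigl\{\ell^u(t,x,a)-\lambda(t,x,a)\,y+f(t,x,a)\cdot z\bigr\}.
\]
The terminal value problem for \eqref{E:intro} then reads
\begin{equation}\label{E:HJB}
-\partial_tu-H^u(t,x,u,\partial_xu)=0\quad\text{on $[0,T)\times\Omega$},\qquad u(T,\cdot)=h.
\end{equation}

\subsection{Minimax solutions}

Let $(s,x_0,y_0,z)\in[0,T)\times\Omega\times\R\times\R^d$. The set $\cY_u(s,x_0,y_0,z)$ of \emph{characteristics} consists of the pairs $(x,y)$ such that $x\in\cX(s,x_0)$, the function $y:[s,T]\to\R$ is absolutely continuous, and
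\begin{equation}\label{E:char}
y(s)=y_0,\qquad y'(t)=x'(t)\cdot z-H^u(t,x,y(t),z)\quad\text{a.e.\ on $(s,T)$.}
\end{equation}
The following is \cite[Definition~5.5]{BK}. It does not involve the path derivatives in \eqref{E:HJB}.

\begin{definition}\label{D:minimax}
Let $u\in\BL$.

(i) $u$ is a \emph{minimax supersolution} of \eqref{E:HJB} if it is lower semicontinuous, $u(T,\cdot)\ge h$, and each set $\cY_u(s,x_0,y_0,z)$ with $y_0\ge u(s,x_0)$ contains a pair $(x,y)$ with $y\ge u(\cdot,x)$ on $[s,T]$.

(ii) $u$ is a \emph{minimax subsolution} of \eqref{E:HJB} if it is upper semicontinuous, $u(T,\cdot)\le h$, and each set $\cY_u(s,x_0,y_0,z)$ with $y_0\le u(s,x_0)$ contains a pair $(x,y)$ with $y\le u(\cdot,x)$ on $[s,T]$.

(iii) $u$ is a \emph{minimax solution} of \eqref{E:HJB} if both (i) and (ii) hold.
\end{definition}

By Remark~\ref{R:setting} and Theorem~\ref{T:value}, the next theorem contains Theorem~5.13, Corollary~5.14, and Theorem~5.15 of \cite{BK}.

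\begin{theorem}\label{T:main}
Let Assumption~\ref{A:data} hold.

\textup{(i)} The value function $V$ is a minimax solution of \eqref{E:HJB}.

\textup{(ii)} If $u$ is a minimax subsolution and $v$ is a minimax supersolution of \eqref{E:HJB}, then $u\le v$.

Consequently, $V$ is the unique minimax solution of \eqref{E:HJB}.
\end{theorem}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{T:main}~\textup{(i)}]
We know that $V\in\BL$ is continuous and that $V(T,\cdot)=h$. Fix $(s,x_0,y_0,z)$, and write
\begin{align*}
P(t,x,y,a)&:=\ell^V(t,x,a)-\lambda(t,x,a)\,y+f(t,x,a)\cdot z,\\
H(t,x,y)&:=H^V(t,x,y,z)=\inf_{a\in A_0}P(t,x,y,a).
\end{align*}
The last equality holds because $P$ is continuous in $a$, and it shows that $H$ is measurable. By Lemma~\ref{L:ell}, for $y$ in a bounded set, $P$ and $H$ are Lipschitz in $(x,y)$ uniformly in $t$ and $a$.

\medskip

\textit{Step~1 (controlled trajectories).} For $\alpha\in\cA$, let $x^\alpha:=\phi^{s,x_0,\alpha}$ and $\chi:=\chi^{s,x_0,\alpha}$. Define $y^\alpha$ by
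\[
\chi(t)\,y^\alpha(t)=y_0-\int_s^t\chi(r)\,\ell^V(r,x^\alpha,\alpha(r))\,\dd r.
\]
Then \eqref{E:DPP} says that, for all $t\in[s,T]$,
\begin{equation}\label{E:sandwich}
y_0-G_\alpha V(s,x_0)\le\chi(t)\,[y^\alpha(t)-V(t,x^\alpha)]\le y_0-V(s,x_0).
\end{equation}
Differentiating the definition of $y^\alpha$ gives $(y^\alpha)'=\lambda y^\alpha-\ell^V$, that is,
\begin{equation}\label{E:gap}
(y^\alpha)'(t)=(x^\alpha)'(t)\cdot z-H(t,x^\alpha,y^\alpha(t))-\rho^\alpha(t)\quad\text{a.e.,}
\end{equation}
where
\[
\rho^\alpha(t):=P(t,x^\alpha,y^\alpha(t),\alpha(t))-H(t,x^\alpha,y^\alpha(t))\ge0.
\]
The pairs $(x^\alpha,y^\alpha)$ are bounded and Lipschitz on $[s,T]$, uniformly in $\alpha$. By the Arzel\`a--Ascoli theorem, every sequence of them has a subsequence that converges uniformly to a pair $(x,\bar y)$, where $x\in\cX(s,x_0)$, $\bar y$ is Lipschitz, and $\bar y(s)=y_0$. Along this subsequence, the $H$-term in \eqref{E:gap} converges uniformly as well.

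\medskip

\textit{Step~2 (supersolution).} Let $y_0\ge V(s,x_0)$. Choose $\alpha_n$ with $G_{\alpha_n}V(s,x_0)\to V(s,x_0)$, and let $(x,\bar y)$ be a limit as in Step~1. By \eqref{E:sandwich} and $\chi\ge\ee^{-LT}$, we have $\bar y\ge V(\cdot,x)$. Integrating \eqref{E:gap} over arbitrary subintervals and passing to the limit gives
\[
\bar y'(t)\le x'(t)\cdot z-H(t,x,\bar y(t))\quad\text{a.e.}
\]
Since $H$ is measurable and $L$-Lipschitz in $y$, and $H(\cdot,x,0)$ is bounded, \eqref{E:char} has a solution $y$ for this $x$. Then $(\bar y-y)'\le L\abs{\bar y-y}$ a.e. Gronwall's inequality for $(\bar y-y)^+$ yields $y\ge\bar y\ge V(\cdot,x)$, as required.

\medskip

\textit{Step~3 (subsolution).} Let $y_0\le V(s,x_0)$. By \eqref{E:sandwich}, we have $y^\alpha\le V(\cdot,x^\alpha)$ for every $\alpha$. For $n\in\N$, put $t_i:=s+i(T-s)/n$ and define $\alpha_n$ on $[s,T)$ recursively. Its values on $[s,t_i)$ determine $\hat x:=x^{\alpha_n}(\cdot\wedge t_i)$ and $\hat y:=y^{\alpha_n}(t_i)$. For $t\in[t_i,t_{i+1})$, let $\alpha_n(t)$ be the first $a\in A_0$ with
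\[
P(t,\hat x,\hat y,a)<H(t,\hat x,\hat y)+1/n.
\]
This choice is Borel in $t$. By the uniform Lipschitz bounds on $(x^\alpha,y^\alpha)$, $P$, and $H$, we have $\rho^{\alpha_n}\le C/n$ on $[s,T)$ with $C$ independent of $n$. Hence, by \eqref{E:gap}, a limit $(x,\bar y)$ as in Step~1 belongs to $\cY_V(s,x_0,y_0,z)$. It satisfies $\bar y\le V(\cdot,x)$.
\end{proof}

\subsection{The comparison principle}

Of the preceding results, this proof uses only Lemma~\ref{L:ell} and \eqref{E:speed}.

\begin{proof}[Proof of Theorem~\ref{T:main}~\textup{(ii)}]
Let $K$ bound $\abs{u}$, $\abs{v}$, and the Lipschitz constants of $u$ and $v$. Put
\[
C:=L\bigl(1+(3+L)K\bigr),\qquad\delta:=\frac1{8C}.
\]
Suppose that $u(b,\cdot)\le v(b,\cdot)$ for some $b\in(0,T]$. This is true for $b=T$. Let
\[
I:=[(b-\delta)^+,b],\qquad M:=\sup_{I\times\Omega}\,(u-v)^+<\infty.
\]
It suffices to show that $M=0$, because finitely many such steps cover $[0,T]$.

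\medskip

\textit{Step~1 (the Hamiltonians).} If $t\in I$ and $-K\le\tilde y\le y\le K$, then
\begin{equation}\label{E:H}
H^u(t,x,y,z)-H^v(t,\tilde x,\tilde y,z)\le C\bigl[M+(1+\abs{z})\norm{x-\tilde x}_t\bigr].
\end{equation}
Indeed, at time $t$ we have $\ell^u-\ell^v\le LM$ and $\lambda\,(y-\tilde y)\ge0$, so that $H^u(t,x,y,z)\le H^v(t,x,\tilde y,z)+LM$. By Lemma~\ref{L:ell}, the function $H^v(t,\cdot,\tilde y,z)$ is $(C+L\abs{z})$-Lipschitz.

\medskip

\textit{Step~2 (two characteristics).} Fix $(s,x_0)\in I\times\Omega$ with $D_0:=(u-v)(s,x_0)>0$. Then $s<b$. For $n\in\N$, choose a partition $s=t_0<\dots<t_k=b$ of mesh at most $n^{-2}$. We construct pairs $(x,y)$ and $(\tilde x,\tilde y)$ with $x$, $\tilde x\in\cX(s,x_0)$ and
\begin{equation}\label{E:order}
y(t)\le u(t,x),\qquad\tilde y(t)\ge v(t,\tilde x),\qquad t\in[s,b].
\end{equation}
Start with $x=\tilde x=x_0$ on $[0,s]$, $y(s)=u(s,x_0)$, and $\tilde y(s)=v(s,x_0)$. Once both pairs are defined up to time $t_i$, apply Definition~\ref{D:minimax} to $u$ at $(t_i,x,y(t_i),z_i)$ and to $v$ at $(t_i,\tilde x,\tilde y(t_i),z_i)$, with the same vector
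\[
z_i:=n\,(x(t_i)-\tilde x(t_i)).
\]
This extends the pairs to time $t_{i+1}$ and preserves \eqref{E:order}.

Put $w:=x-\tilde x$, $D:=y-\tilde y$, and $z(t):=z_i$ on $[t_i,t_{i+1})$. The path $w$ vanishes on $[0,s]$. By \eqref{E:speed}, it is $R$-Lipschitz for some $R$ independent of $n$. Hence $\abs{z-nw}\le R/n$.

Let $\tau$ be the first zero of $D$ in $[s,b]$, or $\tau:=b$ if there is none, and let $m:=\norm{w}_\tau$. On $[s,\tau)$ we have $\abs{z}\le nm$ and, by \eqref{E:order}, $-K\le\tilde y\le y\le K$. Thus \eqref{E:char} and \eqref{E:H} give, a.e.\ on $(s,\tau)$,
\[
D'\ge z\cdot w'-C(M+m+nm^2)\ge n\,w\cdot w'-\frac{R^2}n-C(M+m+nm^2).
\]
Integrating and using $\tau-s\le\delta$, we obtain
\begin{equation}\label{E:key}
D_0+\frac n2\abs{w(t)}^2\le D(t)+\frac{M+m+nm^2}8+\frac{\delta R^2}n,\qquad t\in[s,\tau].
\end{equation}

\medskip

\textit{Step~3 (two times).} Choose $\theta\in[s,\tau]$ with $\abs{w(\theta)}=m$. By \eqref{E:order}, we have $D(t)\le(u-v)(t,x)+Km$ on $[s,\tau]$. Therefore
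\[
D(\theta)\le M+Km\qquad\text{and}\qquad D(\tau)\le Km,
\]
where the second bound holds because $D(\tau)=0$ or $\tau=b$. Adding \eqref{E:key} at $t=\theta$ and at $t=\tau$ yields
\begin{align*}
2D_0&\le\frac54M+\Bigl(2K+\frac14\Bigr)m-\frac n4m^2+\frac{2\delta R^2}n\\
&\le\frac54M+\frac{(2K+1/4)^2+2\delta R^2}n.
\end{align*}
Letting $n\to\infty$ gives $D_0\le\frac58M$. Taking the supremum over $(s,x_0)$ gives $M\le\frac58M$, so $M=0$.
\end{proof}

\appendix

\section{Some technical proofs}\label{A:proofs}

\subsection{Proof of Lemma~\ref{L:controls}}

(i) Given $\eps>0$, let $\beta(t)$ be the first point of $A_0$ at distance less than $\eps$ from $\alpha(t)$. Finitely many level sets of $\beta$ cover $[0,T]$ up to measure $\eps$. Each of them can be approximated in measure by finite unions of intervals with rational endpoints. So $\alpha$ is a limit in measure on $[0,T]$ of elements of $\cA_0$, and a subsequence converges a.e.

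(ii) If $g(p,t,a)=g_1(p)\,g_2(t,a)$ with bounded measurable factors, the claim follows from the definition of the $\sigma$-field on $\cA$, with $\eta(t,a)=\ee^t\,\bfone_{[0,T]}(t)\,g_2(t,a)$. The monotone class theorem extends it to bounded $g$, and truncation gives the general case. \qed

\subsection{Proof of Lemma~\ref{L:meas}}

Start the Picard iteration for \eqref{E:flow} from $x(\cdot\wedge s)$, which is measurable in $(s,x)$ by right-continuity. Suppose that an iterate $\xi$ is a measurable function of $(s,x,\alpha)$. Then so is each coordinate of the next iterate, by Lemma~\ref{L:controls}~(ii) with $p=(s,\xi)$. Hence the limit $\phi$ is measurable. The same lemma with $p=(s,t,\phi)$ handles $\chi$. For the last claim, apply it with $p=(s,x,\beta)$ to the function
\[
\bfone_{\{t>s\}}\,\chi^{s,x,\beta}(t)\,g(t,\phi^{s,x,\beta},a),
\]
and then set $\beta=\alpha$. \qed

\section{On measurability of the data}\label{A:example}

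Since $\Omega$ is not separable for the supremum norm, a Lipschitz function on $\Omega$ need not be $\cF^0$-measurable. The next example shows that measurability of the data is needed already to state the control problem.

\begin{example}
Let $d=1$, $f=\ell=0$, $\lambda=1$, and $Q(t,x,a,\cdot)=\delta_{x(t)+1}$. Choose a set $S\subset(T/2,T)$ that is not Lebesgue measurable, and put
\[
h(x):=1\wedge\sup_{t\in S}\abs{x(t)-x(t-)}.
\]
This function is bounded and $2$-Lipschitz. Start the process at time $T/2$ from the zero path. Conditionally on $N=1$, the time $T_1$ is uniform on $(T/2,T)$, and $h(X)=\bfone_S(T_1)$. So $h(X)$ is not a random variable, and the expected cost is undefined.
\end{example}

\end{document}
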